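\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{remark}[subsubsection]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}:\quad}{\hfill$\odot$\par\medskip}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\WW}{{\bf W}}
\newcommand{\GG}{{\bf G}}
\newcommand{\DD}{{\bf D}}
\newcommand{\TT}{{\bf T}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\F}{{\sf F}}
\newcommand{\V}{{\sf V}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bPic}{{\bf Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cart}{\operatorname{Cart}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dlog}{\operatorname{dlog}}
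\newcommand{\crys}{{\rm crys}}
\newcommand{\logcrys}{{\rm logcrys}}
\newcommand{\red}{{\rm red}}
\newcommand{\bu}{\bullet}
\newcommand{\isom}{\stackrel{\simeq}{\longrightarrow}}

\begin{document}

\title{\bf Curves, logarithmic forms and the crystalline realization
of the Picard 1-motive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andreatta and Barbieri-Viale identified the first crystalline cohomology
group of a variety, defined by means of alterations, with the crystalline
realization of its Picard 1-motive, over perfect fields of characteristic
$>2$. We give a short proof, which also works in characteristic $2$. Both
sides split canonically into a Cartier module and a Tate module, and the
two summands are compared separately.
\end{abstract}

\section*{}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt
vectors $\WW$. In degree one, the crystalline cohomology of a smooth proper
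variety is determined by its Picard variety.\\

\noindent{\bf Theorem B} (\cite[II.3.11.2]{Ill}): For $X$ smooth and proper
over $k$, the group $\HH^1_\crys(X/\WW)$ is the covariant Dieudonn\'e module
of $\Pic^{0,\red}(X)$.\\

This can be approached through universal vector extensions \cite{MM} or
through the De Rham--Witt complex \cite{Ill}. Andreatta and Barbieri-Viale
\cite{ABV}, whose names for the theorems we keep, extended it to open and
singular varieties by the first method. They show that the universal
extension of a 1-motive and its Poincar\'e biextension are crystals. They
then map this extension to a functor of invertible log-crystals, and check
bijectivity on the three graded pieces of the weight filtration. Here we use
the second method, for which none of these steps is needed.

\subsection*{The results}

Let $V$ be a variety over $k$. By \cite{dJ} there is a smooth proper
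simplicial scheme $X_\bu$, with a strict normal crossing divisor $Y_\bu$, such
that $U_\bu=X_\bu-Y_\bu$ is a proper hypercovering of $V$ and $U_0\to V$ is
generically \'etale. One sets
$$\Pic^+(V):=\Pic^+(X_\bu,Y_\bu),\qquad
\HH^1_\crys(U_\bu/\WW):=\HH^1_\logcrys(X_\bu,Y_\bu).$$
The definitions are recalled in Sections 1 and 2. For $p\geq3$, the following
is the main theorem of \cite{ABV}.\\

\noindent{\bf Theorem B${}'$}: {\em Let $k$ be a perfect field of any
characteristic $p>0$. For every simplicial pair $(X_\bu,Y_\bu)$ over $k$ there
is an isomorphism of filtered $F$-$\WW$-modules
$$\TT_\crys(\Pic^+(X_\bu,Y_\bu))\isom\HH^1_\logcrys(X_\bu,Y_\bu)(1),$$
functorial in the pair. In particular
$\TT_\crys(\Pic^+(V))\cong\HH^1_\crys(U_\bu/\WW)(1)$.}\\

The idea is to decompose by slopes instead of weights. Suppose $k=\bar k$ and
write $\M=[L\to G]$ for the Picard 1-motive. The weight filtration of its
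Barsotti--Tate group need not split, but the connected--\'etale sequence
always does. So $\TT_\crys(\M)$ is the direct sum of the module of
$p$-typical curves on $\widehat G$ and of the Tate module of $\M$ tensored
with $\WW$. The first summand is $\HH^1(X_\bu,\WW\cO)$, which does not involve
the boundary (\ref{curves}). The second is a space of closed logarithmic
1-forms, by Kummer theory (\ref{tate}). The identity $\F d\V=d$ shows that
log-crystalline cohomology is the direct sum of these two groups
(\ref{split}). The weights are then recovered from functoriality.

The outside results used are classical Dieudonn\'e--Cartier theory and the
basic properties of the logarithmic De Rham--Witt complex. They are stated in
\ref{dieudonne} and \ref{drw}. We use no result of \cite{ABV}, and we do not
use Theorem~B.\\

\noindent{\bf Corollary}: {\em The 1-motive $\Pic^+(V)$ and the filtered
$F$-$\WW$-module $\HH^1_\crys(U_\bu/\WW)$ do not depend on the hypercovering.}\\

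This is proved in \cite{ABV}, with $p\geq3$ for the cohomology. Ertl, Shiho
and Sprang \cite{ESS} obtained the cohomological statement for all $p$,
without using Theorem~B${}'$. We do not know an earlier proof of
Theorem~B${}'$ itself for $p=2$. The Appendix, which is not needed for the
theorem, contains a short proof of the Corollary. It also comments on
functoriality in $V$ and on Theorem~A${}'$ of \cite{ABV}.

The closest model for our argument is Illusie's treatment of smooth proper
varieties \cite[II.3, II.5]{Ill}. The description of Witt vector cohomology
by formal groups goes back to Serre, Mumford and Oda, and we follow Artin and
Mazur \cite[II.4]{AM}. Killing a differential by means of $\F d\V=d$ is an
idea of Nygaard and Illusie. Lemma \ref{kummer} adapts the computation of the
\'etale realization by Barbieri-Viale and Srinivas \cite[\S4.4]{BS}; a version
modulo $p$ appears in the appendix of \cite{ABV}.

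\subsection*{Notation}

We write $\sigma$ for the Frobenius of $\WW$. A {\em filtered
$F$-$\WW$-module} is a finitely generated $\WW$-module with an increasing
filtration $W_*$ and a $\sigma$-linear operator preserving it. As in
\cite{ABV}, the twist $H(1)$ has the same operator as $H$, and
$W_i(H(1))=W_{i+2}H$.

A {\em pair} $(X,Y)$ is a smooth proper $k$-scheme with a strict normal
crossing divisor, possibly empty. We write $j\colon U=X-Y\to X$. A morphism of
pairs is a map $X'\to X$ sending $U'$ into $U$. A {\em simplicial pair} is a
simplicial object of this category, and $d_0,d_1\colon X_1\to X_0$ are its
first faces. Sheaves are \'etale sheaves unless otherwise stated.

\section{Picard 1-motives and their crystals}

\subsection{The 1-motive $\Pic^+$}\label{pic}

We recall the construction of \cite[\S4]{BS}. A line bundle on $X_\bu$ is a
line bundle on $X_0$ together with an isomorphism of its two pull-backs to
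$X_1$, subject to the cocycle condition on $X_2$. Let $\bPic$ be the fppf
sheaf associated with $S\mapsto\Pic(X_\bu\times S)=\HH^1(X_\bu\times S,\GG_m)$.

The direct images of $\GG_m$ along the maps $X_i\to\Spec k$ form a complex of
tori. Its cohomology groups $D^i$ are algebraic groups of multiplicative type,
and the spectral sequence of $X_\bu$ gives an exact sequence
$$0\to D^1\to\bPic\to\Ker(\Pic_{X_0/k}\to\Pic_{X_1/k})\to D^2 .$$
So $\bPic$ is an extension of a closed subgroup scheme of $\Pic_{X_0/k}$ by
$D^1$. Hence it is a group scheme locally of finite type, and:
\begin{itemize}
\item its group of geometric components is finitely generated, by the
N\'eron--Severi theorem for $X_0$;
\item $G:=\bPic^{0,\red}$ is semi-abelian, and if $T$ is its maximal torus,
then $G/T$ maps with finite kernel to $P:=\Pic^{0,\red}_{X_0/k}$.
\end{itemize}

Over $\bar k$, a divisor $D$ on $X_0$ supported on $Y_0$ with $d_0^*D=d_1^*D$
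defines a line bundle $\cO(D)$ on $X_\bu$. Let $L$ be the Galois lattice of
those $D$ for which $\cO(D)\in G(\bar k)$. The Picard 1-motive is
$$\M=\Pic^+(X_\bu,Y_\bu):=[L\to G],\qquad D\mapsto\cO(D).$$
It is contravariant in the pair.

\subsection{The functor $\TT_\crys$}\label{dieudonne}

For $m\geq1$ the finite group scheme $\M[m]$ is an extension of $L/m$ by
$G[m]$, with
$$\M[m](\bar k)=\frac{\{(D,\cL)\in L\times G(\bar k):\ \cL^{m}\cong\cO(-D)\}}
{\{(mD,\cO(-D)):\ D\in L\}} .$$
For a prime $\ell$, let $T_\ell\M$ be the limit of the groups
$\M[\ell^n](\bar k)$ under $(D,\cL)\mapsto(D,\cL^\ell)$.

If $\Gamma$ is a Barsotti--Tate group over $k$, let $\DD_*(\Gamma)$ be the
value on $\WW$ of the contravariant Dieudonn\'e crystal of its dual. By
definition $\TT_\crys(\M)=\DD_*(\M[p^\infty])$, filtered by
$$W_{-3}=0,\quad W_{-2}=\TT_\crys(T),\quad W_{-1}=\TT_\crys(G),\quad
W_0=\TT_\crys(\M).$$
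We use the following classical facts; see \cite[II.15]{MM}, \cite{Zink} and
\cite[Appendix B.3]{CCO}.
\begin{itemize}
\item[(D1)] $\DD_*$ is an exact equivalence onto the Dieudonn\'e modules that
are finite and free over $\WW$. It takes isogenies to injections and commutes
with extensions of perfect fields.
\item[(D2)] If $\Gamma$ is connected, then $\DD_*(\Gamma)$ is the Cartier
module $\Cart(\Gamma)$ of $p$-typical curves, with its operators $\F$ and
$\V$, and $\V$ is topologically nilpotent. If $\Gamma$ is \'etale and
$k=\bar k$, then $\DD_*(\Gamma)=T_p\Gamma\otimes_{\ZZ_p}\WW$, with Frobenius
$p\otimes\sigma$. These identifications are natural in $\Gamma$ and $k$.
\end{itemize}
Over a perfect field, $\M[p^\infty]$ is canonically the product of its
connected part and an \'etale group. The connected part is the formal group
$\widehat G$, because $L\otimes\QQ_p/\ZZ_p$ is \'etale. Therefore, for
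$k=\bar k$,
\begin{equation}\label{decomp}
\TT_\crys(\M)=\Cart(\widehat G)\oplus(T_p\M\otimes_{\ZZ_p}\WW),
\quad\mbox{with Frobenius }\F\oplus(p\otimes\sigma).
\end{equation}

\section{Log-crystalline cohomology}

Give $X_i$ the logarithmic structure defined by $Y_i$, and $\WW_n$ the trivial
one. Put
$$H=\HH^1_\logcrys(X_\bu,Y_\bu):=
\varprojlim_n\HH^1_\logcrys((X_\bu,Y_\bu)/\WW_n),$$
and let $\varphi$ be its Frobenius. The weight filtration has $W_{-1}=0$ and
$W_2=H$. The step $W_1$ is the image of $\HH^1_\crys(X_\bu)$. The step $W_0$ is
the image of the term $E_2^{1,0}$ of the spectral sequence of $X_\bu$, that is,
of $\Ker(\HH^1_\crys(X_\bu)\to\HH^1_\crys(X_0))$.

\subsection{The De Rham--Witt complex}\label{drw}

Let $\WW_n\omega^*=\WW_n\Omega^*_X(\log Y)$ be the logarithmic De Rham--Witt
complex of a pair. These are the facts we need.
\begin{itemize}
\item[(W1)] (\cite[\S4]{HK}, \cite[\S3]{Ma}) The $\WW_n\omega^i$ are coherent
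$\WW_n\cO$-modules, functorial in the pair. One has $\WW_n\omega^0=\WW_n\cO$
and $\WW_1\omega^*=\Omega^*_X(\log Y)$, and on $U$ one recovers Illusie's
complex. The projective system carries operators $\F$, $\V$ with
$$\F\V=\V\F=p,\qquad d\F=p\F d,\qquad \F d\V=d .$$
There are homomorphisms $\dlog\colon j_*\GG_m\to\WW_n\omega^1$, with $d\dlog=0$
and $\F\dlog=\dlog$.
\item[(W2)] (\cite[4.19]{HK}, \cite[\S7]{Ma}) The complex $\WW_n\omega^*$
computes log-crystalline cohomology over $\WW_n$, functorially and compatibly
in $n$. The Frobenius $\varphi$ is induced by $p^i\F$ in degree $i$.
\item[(W3)] (\cite[\S6]{Kato}) The log-crystalline cohomology of a pair over
$\WW$ is a perfect complex, compatible with extensions of perfect fields. Its
derived reduction modulo $p$ is logarithmic De Rham cohomology.
\item[(W4)] (\cite[I.3.3, I.3.6, I.3.23.2, I.5.7.2]{Ill}) On a smooth
$k$-scheme, $\WW\Omega^1$ has no $p$-torsion, and $\F$ lifts the injective
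inverse Cartier operator $\Omega^1\to\Omega^1/d\cO$. The sequence of
pro-sheaves
$$0\to\{\GG_m/p^n\}_n\stackrel{\dlog}{\longrightarrow}\{\WW_n\Omega^1\}_n
\stackrel{1-\F}{\longrightarrow}\{\WW_n\Omega^1\}_n\to0$$
is exact.
\end{itemize}
Statement (W2) holds for simplicial pairs too; see \cite{Na} and \cite{BER}.
Indeed, the comparison map can be made strictly functorial. For an affine
$\Spec A$ whose logarithmic structure has monoid of sections $\cal M$, use the
embedding given by the polynomial $\WW_n$-algebra on $A\sqcup\cal M$, and map
this algebra to $\WW_n(A)$ by Teichm\"uller representatives.

By (W3) and the spectral sequence of $X_\bu$, the module $H$ is finitely
generated and commutes with extensions of perfect fields, and
\begin{equation}\label{modp}
H/pH\hookrightarrow\HH^1(X_\bu,\Omega^*(\log Y_\bu)).
\end{equation}

\subsection{The slope sequence}

{\em From here to the end of \ref{comparison}, $k$ is algebraically closed.}

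The cohomology of $\WW\omega^*$ and of similar pro-complexes on $X_\bu$ will
mean the limit of the cohomology groups at finite levels. These groups have
finite length by (W1), so passing to the limit is exact. We have
$H=\HH^1(X_\bu,\WW\omega^*)$, and we set
$$E=\HH^1(X_\bu,\WW\omega^{\geq1}),\qquad C=\HH^1(X_\bu,\WW\cO),\qquad
N=\HH^2(X_\bu,\WW\omega^{\geq1}).$$
Thus $E$ consists of the closed forms $\alpha\in\Gamma(X_0,\WW\omega^1)$ with
$d_0^*\alpha=d_1^*\alpha$. It is stable under $\F$, since $d\F=p\F d$.

Global sections of $\WW_n\cO$ are locally constant, so $d$ kills them. Hence
there is an exact sequence
\begin{equation}\label{slope}
0\to E\to H\to C\stackrel{\delta}{\longrightarrow}N,
\end{equation}
in which $\varphi$ induces $p\F$ on $E$ and $\F$ on $C$.

\section{Curves and logarithmic forms}

\subsection{The connected part}

\begin{proposition}\label{curves}
There is a natural $\WW$-linear isomorphism $\Cart(\widehat G)\cong C$
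commuting with $\F$ and $\V$. In particular $C$ is finite and free over $\WW$,
and $\V$ is topologically nilpotent on it.
\end{proposition}
\begin{proof}
Let $A$ be a finite local $k$-algebra with maximal ideal $\fm$. The group $D^0$
of \ref{pic} is a split torus, so it has no higher cohomology over $A$. Hence
$\bPic(A)=\Pic(X_\bu\otimes A)$. The split exact sequence
$1\to1+\cO\otimes\fm\to(\cO\otimes A)^*\to\cO^*\to1$ then gives
$$\Ker(\bPic(A)\to\bPic(k))=\HH^1(X_\bu,1+\cO\otimes\fm).$$
Now let $B$ be a power series ring over $k$, with maximal ideal $\fm$. Since $B$
is reduced, a local homomorphism $\widehat\cO_{\bPic,0}\to B$ factors through
$\widehat\cO_{G,0}$. Therefore, naturally in $B$,
\begin{equation}\label{points}
\widehat G(B)=\varprojlim_r\HH^1(X_\bu,1+\cO\otimes\fm/\fm^r).
\end{equation}
Taking $B=k[[t]]$ identifies the curves on $\widehat G$ with
$\HH^1(X_\bu,\Lambda)$, where $\Lambda=\{1+t\cO[t]/t^r\}_r$ is the pro-sheaf of
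curves on $\widehat\GG_m$.

This identification respects Cartier's operators, because they are given by the
same rules on $\widehat G$ and on $\Lambda$. The operators $\V_m$ and $[a]$, for
$a\in k$, are the substitutions $t\mapsto t^m$ and $t\mapsto at$. To obtain
$\F_m\gamma$, one expresses $\gamma(t_1)+\dots+\gamma(t_m)$ in the elementary
symmetric functions $s_1,\dots,s_m$, and substitutes $s_m=(-1)^{m-1}t$ and
$s_i=0$ for $i<m$. The expression is unique, since $\widehat G(k[[s_1,\dots,s_m]])$
injects into $\widehat G(k[[t_1,\dots,t_m]])$. So the naturality of
\eqref{points} applies to all three operators.

The $p$-typical curves are the image of the projector
$\prod_{\ell\neq p}(1-\ell^{-1}\V_\ell\F_\ell)$, and $\WW$ acts on them through
the series $\sum_i\V_p^i[a_i]\F_p^i$. Both expressions are finite modulo each
$t^r$. On $\Lambda$, the Artin--Hasse exponential identifies the image of the
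projector with $\WW\cO$, with its usual $\F$, $\V$ and $\WW$-action \cite{Laz}.
This gives the isomorphism. The last assertion follows from (D1) and (D2).
\end{proof}

\subsection{Kummer classes}

Let $\ell$ be any prime, $p$ included. Let $K_n$ be the group of isomorphism
classes of couples $(\cL,\eta)$, where $\cL$ is a line bundle on $U_\bu$ and
$\eta\colon\cL^{\ell^n}\cong\cO$. These groups form a projective system under
$(\cL,\eta)\mapsto(\cL^\ell,\eta)$.

Given a point $(D,\cL)$ of $\M[\ell^n]$, choose
$\eta\colon\cL^{\ell^n}\cong\cO(-D)$ on $X_\bu$ and restrict to $U_\bu$. The
choice does not matter, because $\HH^0(X_\bu,\GG_m)$ is divisible. We obtain
compatible homomorphisms $\kappa_n\colon\M[\ell^n](k)\to K_n$.

\begin{lemma}\label{kummer}
The map $\kappa\colon T_\ell\M\to\varprojlim K_n$ is bijective.
\end{lemma}
\begin{proof}
Let $Q$ be the cokernel of $G(k)\to\Pic(U_\bu)$. We claim that
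$$0\to\M[\ell^n](k)\stackrel{\kappa_n}{\longrightarrow}K_n\to Q[\ell^n]$$
is exact, the last map being $(\cL,\eta)\mapsto\cL$. Observe that if
$\cL\in G(k)$ and $s$ trivializes $\cL$ over $U_\bu$, then the divisor $D'$ of
$s$ on $X_0$ lies in $L$, and $\cL\cong\cO(D')$.

If $\kappa_n(D,\cL)=0$, there is such an $s$ with $\eta(s^{\ell^n})=1$. Then
$D=-\ell^nD'$ and $\cL\cong\cO(D')$, so $(D,\cL)$ is zero in $\M[\ell^n](k)$.
If $(\cL,\eta)\in K_n$ dies in $Q$, extend $\cL$ to $\bar\cL\in G(k)$, and let
$-D$ be the divisor of the rational section $\eta^{-1}(1)$ of
$\bar\cL^{\ell^n}$. Then $\kappa_n(D,\bar\cL)=(\cL,\eta)$. This proves the
claim.

It remains to see that $Q$ is finitely generated, for then
$\varprojlim Q[\ell^n]=0$. The group $\Pic(X_\bu)/G(k)$ is finitely generated by
\ref{pic}. Given a line bundle on $U_\bu$, extend it from $U_0$ to the smooth
scheme $X_0$. Its gluing isomorphism has a divisor on $X_1$, supported on $Y_1$.
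The class of this divisor in the finitely generated group
$$\Div_{Y_1}(X_1)/(d_0^*-d_1^*)\Div_{Y_0}(X_0)$$
is well defined and additive. If the class is zero, we can change the extension
so that the gluing extends to an isomorphism on $X_1$. The cocycle condition
then holds on $X_2$ by density. So $\Pic(U_\bu)$ is finitely generated modulo
the image of $\Pic(X_\bu)$.
\end{proof}

\subsection{The \'etale part}

\begin{lemma}\label{forms}
The restriction $E\to\Gamma(U_0,\WW\Omega^1)$ is injective, $E$ is finite and
free over $\WW$, and $\F$ is bijective on $E$.
\end{lemma}
\begin{proof}
As a submodule of $H$, the module $E$ is finitely generated. Let
$\rho\colon E\to\Gamma(U_0,\Omega^1)$ be reduction to level one followed by
restriction. If $\rho(\alpha)=0$, the reduction of $\alpha$ vanishes on all of
$X_0$, because $\Omega^1(\log Y_0)$ is locally free. Then $\alpha\in pH$ by
\eqref{modp}, and $\alpha\in pE$ since $C$ has no torsion. Thus $\Ker\rho=pE$.

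If $\alpha$ vanishes in $\Gamma(U_0,\WW\Omega^1)$, it follows that
$\alpha=p\alpha'$ with $\alpha'\in E$. By (W4), $\alpha'$ vanishes there too. So
the kernel of the restriction is $p$-divisible and finitely generated, hence
zero. In particular $E$ is free.

Again by (W4), $\rho(\F\alpha)=0$ implies $\rho(\alpha)=0$. So $\F$ is injective
on the finite-dimensional space $E/pE$. Being $\sigma$-linear, it is bijective
on $E/pE$, and therefore on $E$.
\end{proof}

\begin{proposition}\label{tate}
There is a natural isomorphism $T_p\M\otimes_{\ZZ_p}\WW\cong E$ carrying
$1\otimes\sigma$ to $\F$.
\end{proposition}
\begin{proof}
Since $\F$ is bijective and $k=\bar k$, we have
$E=E^{\F=1}\otimes_{\ZZ_p}\WW$. So we must identify $E^{\F=1}$ with $T_p\M$.

Take $\ell=p$ above. On a reduced scheme, multiplication by $p^n$ is injective
on $\GG_m$. Hence $K_n=\HH^0(U_\bu,\GG_m/p^n)$, the couple $(\cL,\eta)$
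corresponding to the units $\eta(e^{p^n})$, where $e$ runs over local generators
of $\cL$. By (W4), $\dlog$ identifies $\varprojlim K_n$ with
$\HH^0(U_\bu,\WW\Omega^1)^{\F=1}$. So Lemma \ref{forms} gives an injection
$$\iota\colon E^{\F=1}\hookrightarrow\varprojlim K_n .$$

Now let $(D,\cL)$ be a point of $\M[p^n]$, with $\eta\colon\cL^{p^n}\cong\cO(-D)$.
For a local generator $e$ of $\cL$ on $X_0$, the function $\eta(e^{p^n})$ is a
section of $j_*\GG_m$. Since $p^n$ kills $\WW_n\omega^1$, the closed forms
$\dlog\eta(e^{p^n})$ do not depend on $e$. Hence they glue on $X_0$, and the two
pull-backs to $X_1$ agree. The resulting form depends only on the point of
$\M[p^n]$, and these forms are compatible with restriction in $n$ and with $\F$.

We get a homomorphism $\beta\colon T_p\M\to E^{\F=1}$ with $\iota\beta=\kappa$.
As $\kappa$ is bijective and $\iota$ is injective, $\beta$ is bijective.
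\end{proof}

\section{Proof of Theorem B${}'$}

\subsection{The splitting}

\begin{proposition}\label{split}
The map $H\to C$ is surjective, and it has a unique $\WW$-linear section
compatible with Frobenius.
\end{proposition}
\begin{proof}
Consider the pro-complex
$${\cal K}=(\WW\cO\stackrel{d\V}{\longrightarrow}\WW\omega^1
\stackrel{d}{\longrightarrow}\WW\omega^2\to\cdots),$$
where $\WW$ acts through $\sigma$ on the first term. By (W1) there are two
morphisms ${\cal K}\to\WW\omega^*$, namely
$$a=(\V,1,1,\dots),\qquad b=(1,\F,p\F,p^2\F,\dots).$$
The first is linear, the second is $\sigma$-linear, and $\varphi a=pb$.

Put $H'=\HH^1(X_\bu,{\cal K})$. It sits in a sequence like \eqref{slope}, whose
connecting map is $\delta\V$, as one sees by applying $a$. Applying $b$ gives a
commutative diagram with exact rows
$$\begin{CD}
0@>>>E@>>>H'@>>>C@>{\delta\V}>>N\\
@. @V{\F}VV @V{b}VV @| @VV{\F'}V\\
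0@>>>E@>>>H@>>>C@>{\delta}>>N,
\end{CD}$$
where $\F'$ is induced by $p^{i-1}\F$ in degree $i\geq1$. Hence
$\delta=\F'\delta\V=\F'^m\delta\V^m$ for all $m$. For each $r$, Proposition
\ref{curves} gives an $m$ with $\V^mC\subset p^rC$. So
$\delta(C)\subset\bigcap_rp^rN$. This intersection is zero, because $N$ is a
limit of modules killed by powers of $p$. Thus $\delta=0$, and $H\to C$ is
surjective.

By Lemma \ref{forms} and the five lemma, $b\colon H'\to H$ is bijective. Set
$\V_H=ab^{-1}$. This is a $\sigma^{-1}$-linear endomorphism of $H$ with
$\varphi\V_H=p$. It induces $\F^{-1}$ on $E$ and $\V$ on $C$. The map $\varphi$
is injective on $E$ and on $C$, hence on $H$, so $\V_H\varphi=p$ as well.

By Fitting's lemma, $H$ is the direct sum of a submodule on which $\V_H$ is
bijective and a submodule on which it is topologically nilpotent. The first is
$E$, so the second maps isomorphically onto $C$. It is stable under $\varphi$,
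which commutes with $\V_H$. This gives the section.

Two such sections differ by a map $C\to E$ compatible with Frobenius, and hence
with $\V_H$. Such a map is zero, since $\V_H$ is topologically nilpotent on $C$
and bijective on $E$.
\end{proof}

\subsection{The comparison}\label{comparison}

Combining \eqref{decomp} with Propositions \ref{curves}, \ref{tate} and
\ref{split}, we obtain an isomorphism
$$\theta\colon\TT_\crys(\M)=\Cart(\widehat G)\oplus(T_p\M\otimes\WW)
\isom C\oplus E=H .$$
It is compatible with Frobenius, which is $\F\oplus(p\otimes\sigma)$ on the left
and $\F\oplus p\F$ on the right. No choices were made. So $\theta$ is natural for
morphisms of simplicial pairs and for automorphisms of the ground field.

\subsection{Descent and weights}

Let $k$ again be any perfect field. Both sides commute with extension to
$\bar k$, by (D1) and (W3). They are free over $\WW$, because they are free after
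this extension. The isomorphism $\theta$ over $\bar k$ is Galois equivariant.
Taking invariants gives $\theta$ over $k$, again functorial and compatible with
Frobenius.

Regard $X_0$ as a constant simplicial scheme, mapping to $X_\bu$ by the
degeneracies. Functoriality for the morphisms
$(X_\bu,Y_\bu)\to(X_\bu,\emptyset)\leftarrow(X_0,\emptyset)$ gives a commutative
diagram
$$\begin{CD}
\TT_\crys(\M)@<<<\TT_\crys(G)@>>>\TT_\crys(P)\\
@V{\wr}VV @V{\wr}VV @V{\wr}VV\\
H@<<<\HH^1_\crys(X_\bu)@>>>\HH^1_\crys(X_0).
\end{CD}$$
The left square shows that $\theta(W_{-1})=W_1H$. The map $G/T\to P$ is an
isogeny onto an abelian subvariety, so by (D1) the kernel of the upper right
arrow is $\TT_\crys(T)$. The right square therefore shows that
$\theta(W_{-2})=W_0H$. Hence $\theta$ is a filtered isomorphism onto $H(1)$, and
Theorem~B${}'$ is proved.

\appendix
\section{Appendix}

\subsection{Independence of the hypercovering}

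Suppose that two simplicial pairs give hypercoverings $U_\bu$ and $U'_\bu$ of $V$
as in the introduction. Then a third one maps to both. In degree zero, take a
generically \'etale alteration of those components of $U_0\times_VU_0'$ that
dominate a component of $V$. Then continue by induction on skeleta
\cite[6.2]{Del}, \cite{dJ}. So the Corollary follows from the next statement.
Its treatment of the prime $p$ rests on the same two facts as the appendix of
\cite{ABV}: separability, and \'etale descent.

\begin{proposition}
Let $f\colon(X'_\bu,Y'_\bu)\to(X_\bu,Y_\bu)$ restrict to a morphism of proper
hypercoverings of $V$. Assume that every component of $X_0$ is dominated by a
component of $X'_0$ generically \'etale over it. Then $f^*\colon\M\to\M'$ and
$f^*\colon H\to H'$ are isomorphisms, the latter of filtered modules.
\end{proposition}
\begin{proof}
Here $\M'=[L'\to G']$ and $H'$ are attached to $(X'_\bu,Y'_\bu)$. We may assume
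$k=\bar k$. By proper descent, $f^*$ is bijective on $\HH^1(U_\bu,\ZZ/m)$ for all
$m$. For $\ell\neq p$, Lemma \ref{kummer} says that
$T_\ell\M=\HH^1(U_\bu,\ZZ_\ell(1))$, so $T_\ell\M\cong T_\ell\M'$. The rank of
$T_\ell\M$ is the height of $\M[p^\infty]$. Hence $H$ and $H'$ have the same rank.

Suppose that $H/pH\to H'/pH'$ has a nonzero kernel. The kernel is
$\varphi$-stable, so it contains some $x\neq0$ with $\varphi x=0$ or
$\varphi x=x$. View $x$ in De Rham cohomology by \eqref{modp}, and let $y$ be its
image in $\HH^1(X_\bu,\cO)$. The classes with zero image there are the closed forms
in $\HH^0(X_\bu,\Omega^1(\log Y_\bu))$, and $\varphi$ kills them.
\begin{itemize}
\item If $\varphi x=0$, then $x$ lifts to $\V_HH$, so $y=0$. Thus $x$ is a nonzero
form, and $f^*x\neq0$ by separability.
\item If $\varphi x=x$, then $y$ is a nonzero element of
$\HH^1(X_\bu,\cO)^{\F=1}=\HH^1(X_\bu,\ZZ/p)$. This group injects into
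$\HH^1(U_\bu,\ZZ/p)$, because a section over $U_0$ of a finite \'etale cover
extends to the normal scheme $X_0$. So $f^*y\neq0$.
\end{itemize}
Both cases are contradictory. Hence $H\cong H'$, and
$\M[p^\infty]\cong\M'[p^\infty]$ by Theorem~B${}'$ and (D1).

We now know that $\M[m]\cong\M'[m]$ for all $m$. So $G\to G'$ is injective on all
torsion subgroup schemes, hence is a closed immersion. Likewise $L\to L'$ is
surjective modulo every $m$, hence surjective. Its kernel $L''$ is a direct summand
of $L$, and maps to zero in $G$ since $G\subset G'$. Thus $L''/m$ embeds in
$\Ker(\M[m]\to\M'[m])=0$, and $L''=0$. It follows that $G[m]=G'[m]$ for all $m$, so
$G=G'$. The assertion on filtrations follows from Theorem~B${}'$.
\end{proof}

\begin{remark}{\rm
Theorem~B${}'$ is functorial for every morphism of varieties that is covered by a
morphism of the simplicial pairs defining $\Pic^+$. One cannot ask for integral
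functoriality under all morphisms of varieties. Let $A$ be an elliptic curve, and
let $i\colon A\to X=A\times{\bf P}^1$ be the fibre over $0$. Let $\nu\colon X\to V$
pinch $A$ along the Frobenius $\phi\colon A\to A^{(p)}$, so that $\nu i=g\phi$ for a
map $g\colon A^{(p)}\to V$. Since $\nu$ is a birational universal homeomorphism, the
constant simplicial scheme $X$ is an admissible hypercovering of $V$. So $i^*\nu^*$
is an isomorphism on $\Pic^+$. It cannot be written as $\phi^*g^*$, because $\phi^*$
is an isogeny of degree $p$.}
\end{remark}

\subsection{Liftings}

Theorem~A${}'$ of \cite{ABV} compares $\TT_\crys$ with the De Rham realization of a
lifting. It was not used above, but its isomorphism can also be obtained quickly.

Let $\M=[L\to G]$ be any 1-motive over $\WW_n$, with special fibre $\M_0$. Let
$[L\to G^\natural]$ be its universal vector extension, so that
$\TT_{\rm DR}(\M)=\Lie G^\natural$ \cite[10.1]{Del}. There is a natural triangle
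$\M[p^\infty]\to\M\to\M\otimes\ZZ[1/p]$ of complexes of fppf sheaves. For a vector
group $\cal V$, the prime $p$ acts both invertibly and nilpotently on
${\rm Ext}^*(\M\otimes\ZZ[1/p],{\cal V})$. So these groups vanish, and the universal
extension of $\M$ pulls back to that of $\M[p^\infty]$.

Over $G[p^\infty]$ this pull-back is the restriction of $G^\natural$. The group
$G[p^\infty]$ contains the formal neighbourhood of the origin in both $G$ and
$\M[p^\infty]$, so the two extensions have the same Lie algebra. By the description
of the Dieudonn\'e crystal through universal extensions \cite{MM}, this says
$$\TT_\crys(\M_0)/p^n\cong\TT_{\rm DR}(\M).$$
The isomorphism is functorial, so it respects weights. Passing to the limit and to
Cartier duals gives the isomorphism of Theorem~A${}'$, along which the De Rham side
receives $\F$ and $\V$. The pairing in that theorem is Dieudonn\'e duality for
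$\M_0^\vee[p^\infty]=\M_0[p^\infty]^\vee$. We do not reprove the finer result of
\cite[\S3]{ABV} that the universal extension is itself a crystal.

\end{document}
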